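\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\BOX}{\rule{2mm}{2mm}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}{\operatorname{av}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{thm}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{cor}[lemma]{COROLLARY}

\numberwithin{equation}{section}

\begin{document}

\title{On the exceptional subtori\\ in the toric Bertini theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a finite cover of a complex algebraic torus that remains irreducible under pull-back by isogenies. If it becomes reducible over a coset of a subtorus of codimension $r$, we show that the subtorus is killed by a nonzero character in $116\,r\,(Q-Q)$, where $Q$ is the Newton polytope of the discriminant. For a polynomial of degree at most $d$ in each of $n$ torus variables and of degree $e$ in one further variable, this bounds the exceptional characters of the toric Bertini theorem by $232\,nde$. The order $de$ is optimal.
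\end{abstract}

\section{Introduction}

This paper determines how large the exceptional set in the toric Bertini theorem can be. The bound is linear in the Newton polytope of the discriminant and has no other dependence on the cover.

All varieties are defined over $\C$. Let $T=\Gm^n$, with character lattice $M$. A {\em cover} of $T$ is a finite surjective morphism $\pi:W\to T$ with $W$ normal and irreducible. It satisfies the {\em pull-back condition} (PB) if its pull-back by every isogeny is irreducible. Its {\em discriminant} $\Delta$ is the push-forward to $T$ of its ramification divisor. We write $Q\subset M_\R$ for the Newton polytope of an equation of $\Delta$, and we put
$$P=Q-Q=\{u-v\ |\ u,v\in Q\}.$$
We prove the following.

\begin{thm}\label{main}
Let $\pi:W\to T$ be a cover satisfying {\rm (PB)} and let $H\subset T$ be a subtorus of codimension $r$. Suppose that no nonzero character in
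$$116\,r\,P$$
is trivial on $H$. Then $\pi^{-1}(\theta H)$ is irreducible for every $\theta\in T$, and its normalization is a cover of $\theta H\simeq H$ satisfying {\rm (PB)}.
\end{thm}

Zannier \cite{Za} showed that a cover satisfying (PB) stays irreducible over every subtorus not contained in a certain finite union of proper subgroups. Fuchs, Mantova and Zannier \cite{FMZ} extended this to all cosets of such subtori, and their result is known as the toric Bertini theorem. The cover $y^2=x_1$ shows that (PB) cannot be dropped. The theorem has been applied to the factorization of sparse polynomials by Amoroso and Sombra \cite{AS} and to tropical geometry by Maclagan and Yu \cite{MY}. The proof in \cite{FMZ} rests on an inductive theorem on fewnomials. To our knowledge, no bound for the exceptional subgroups that is polynomial in the degrees was known. Our proof is independent of these works.

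In terms of equations, the result reads as follows.

\begin{cor}\label{cor}
Let $f\in\C[x_1,\dots,x_n,y]$ have degree $e\geq1$ in $y$ and degree at most $d$ in each $x_i$. Suppose that $f(x_1^m,\dots,x_n^m,y)$ is irreducible over $\C(x_1,\dots,x_n)$ for all $m\geq1$. Let $a\in\Z^n$ be a nonzero vector that satisfies no relation $\sum u_ia_i=0$ with $u\in\Z^n$ and
$$0<\max_i|u_i|\leq 232\,nde.$$
Then $f(\theta_1t^{a_1},\dots,\theta_nt^{a_n},y)$ is irreducible over $\C(t)$ for all $\theta_i\in\C^*$. In particular, this holds for the Kronecker substitution $a_i=N^{i-1}$ whenever $N>232\,nde$.
\end{cor}

For fixed $n\geq2$ this is best possible up to a constant factor. Indeed, for $e\geq2$ the polynomial
$$f=y^e+x_1^dy^{e-1}-2x_2$$
satisfies the irreducibility hypothesis, by Eisenstein's criterion in the variable $x_2$ at the prime $y+x_1^{md}$. But $f(t,t^{de},y)$ has the root $y=t^d$, and the shortest relation for $(1,de)$ is $(de,-1)$. Similarly, the covers $y^2=\chi-2$, with $\chi$ a primitive character, show that the factor $116\,r$ in the theorem cannot be replaced by a number less than one. We have not optimized the constant, and we do not know whether the dependence on $r$ is necessary.\\

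The proof runs as follows. The bound is linear in $P$, and this allows a reduction, by the geometry of numbers, to a reducible fibre of the first coordinate on a cover of $\Gm^2$. Let $e$ be the degree of this cover. We bound by a multiple of $\Delta^2/e$ both the intersection number of two parts of the fibre and the number of ramification points absorbed where they meet. We then compare two descriptions of the ramification points. By the Hodge index theorem, they join pairs of sheets over the special fibre in nearly the same proportions as on average. But two sheets in different components can be joined only where those components meet. So the fibre meets $\Delta$ in at most $58\,\Delta^2$ points, and this gives the bound.

Several ingredients come from earlier work. Noguchi, Winkelmann and Yamanoi \cite{NWY} and Corvaja and Zannier \cite{CZ} used tangency with the ramification curve to control curves of low genus on such covers. Our count of these tangencies, by adjunction against a nef canonical divisor, follows the one made by Lu \cite{Lu} for elliptic curves on covers of abelian surfaces. Vistoli \cite{Vi} used Euler numbers to bound the reducible members of a pencil. The use of the slope inequality along a sequence of isogenies is due to Pardini \cite{Pa}. Kulikov \cite{Kul} applied the Hodge index theorem to ramification curves in a fibre product of covers.

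Section 2 constructs the surfaces that we need, and section 3 proves the two bounds at a reducible fibre. Section 4 contains the reductions and the comparison of sheets.

\section{Restrictions and models of a cover}

Throughout, $\pi:W\to T$ is a cover of degree $e$ satisfying (PB). By purity it is \'etale outside $\Delta$. Connected \'etale covers of a torus are isogenies, so $\Delta=0$ implies $e=1$. Condition (PB) need only be tested on the power maps $[m]$. It passes to intermediate covers and to pull-backs by isogenies.

The discriminant of an intermediate cover is at most $\Delta$. Newton polytopes add under multiplication, so decreasing $\Delta$ can only shrink $P$. Finally, if $Y\subset T$ is closed and irreducible, then every component of $\pi^{-1}(Y)$ dominates $Y$, by going-down.

We call a coset $Y$ of a subtorus {\em good} if $Y\not\subset\Delta$, the set $\pi^{-1}(Y)$ is irreducible, and its normalization is a cover of $Y$ satisfying (PB) with discriminant at most $\Delta|_Y$.

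\begin{lemma}\label{restrict}
Let $H\subset T$ be a subtorus.
\begin{enumerate}
\item Let $Y\not\subset\Delta$ be a coset of $H$ that is either general or of codimension one. If $\pi^{-1}(Y)$ is irreducible, then its normalization has discriminant at most $\Delta|_Y$.
\item If no component of $\Delta$ is invariant under $H$, then $\C(T/H)$ is algebraically closed in $\C(W)$, and a very general coset of $H$ is good.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} The reflexive sheaf $\pi_*{\cal O}_W$ is locally free outside a set of codimension at least three. In both cases of (1), it is therefore free at the points of codimension one of $Y$. There $\Delta|_Y$ is the discriminant of the trace form of the finite flat scheme $\pi^{-1}(Y)$ over $Y$. This discriminant is divisible by that of the normalization.

For (2), write $T=H\times T_1$ and let $W_1$ be the normalization of $T_1$ in $\C(W)$. Then $H\times W_1$ is an intermediate cover. Its discriminant is $H$-invariant, hence zero, so $W_1=T_1$. It follows that the general fibre of $W\to T_1$ is irreducible. The same holds after pull-back by $[m]\times{\rm id}$ for each $m$. Together with (1), this proves the claim. \BOX\\

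For the rest of this section and in the next, $T=\Gm^2$ has coordinates $s,t$. We assume that $e\geq2$ and that $\Delta$ contains no curve $s={\rm const}$.

Choose a smooth projective toric compactification $\bar T$ on which $s$ is a morphism to $\PP^1$ and whose fan refines the normal fan of $Q$. Over $s\in\Gm$ it is $\Gm\times\PP^1$. We keep the name $\Delta$ for the closure of the discriminant. Its components are nef, since they move under translation. Let $F$ be the fibre $s=1$. Then
\begin{equation}\label{polygon}
\Delta^2=2\,{\rm area}(Q),\qquad w:=F\Delta>0,
\end{equation}
and $w$ is the length of the projection of $Q$ to the axis of exponents of $t$.

Let $\pi:\bar W\to\bar T$ be the normalization of $\bar T$ in $\C(W)$. The fibres of $s$ on $\bar W$ are connected by Lemma~\ref{restrict}. On $\bar W$ we use Mumford's intersection theory \cite{Mu}. Thus the pull-back of a Weil divisor by a generically finite morphism from a smooth surface is orthogonal to all contracted curves. This pull-back preserves effectivity and multiplies intersection numbers by the degree.

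We use the Hodge index theorem in the following form. Let $h:Y\to\bar T$ be a generically finite morphism from a smooth projective surface. For $\R$-divisors $A,A'$ on $Y$ put
$$\bar A=\frac{h_*A}{\deg h},\qquad \langle A,A'\rangle=\frac{AA'}{\deg h},\qquad \|A\|^2=\bar A^2-\langle A,A\rangle .$$
The divisor $A-h^*\bar A$ is orthogonal to every pull-back from $\bar T$. Hence $\|\cdot\|$ is a seminorm, and
\begin{equation}\label{hodge}
\langle A,A\rangle\leq\bar A^2,\qquad |\langle A,A'\rangle-\bar A\bar A'|\leq\|A\|\,\|A'\|.
\end{equation}

Let $S\to\PP^1$ be a morphism of degree $b$ from a smooth connected projective curve. We call it {\em admissible} if each of its ramification indices over $0$ and $\infty$ is divisible by all the multiplicities in the fibres of $\bar W$ over these two points. A {\em model} is a smooth projective surface fibred over $S$ and birational over $S$ to $\bar W\times_{\PP^1}S$. A curve on a model is {\em exceptional} if its image in $\bar W$ is a point. Exceptional curves are vertical.

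On any model, we denote by $D$ and $R$ the closures of the divisors of poles and of zeros of $dt/t$ on the generic fibre, and we put $B=R_{red}$. The divisor $D$ is reduced, and the push-forward of $R$ to $\bar T$ is $b\Delta$.

\begin{lemma}\label{nef}
Let $S$ be admissible and let $X'$ be a resolution of $\bar W\times_{\PP^1}S$. By contracting vertical $(-1)$-curves of $X'$ one obtains a model $X$ on which $\omega=K_{X/S}+D$ is nef. Moreover, $\omega$ is represented by an effective divisor whose pull-back to any model dominating both $X$ and $\bar W$ is the sum of $R$ and an effective exceptional divisor. In particular,
$$\omega^2\leq b\Delta^2/e.$$
\end{lemma}

\noindent{\bf Proof:} Regard $dt/t$ as a rational section of $K_{X'/S}+D$. The horizontal part of its divisor is $R$. Let $C$ be a vertical curve, of multiplicity $\mu$ in its fibre, and let $\varpi$ be a local parameter on $S$ at the image of $C$. The order of the section along $C$ is the order of
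$$\varpi\cdot\frac{d\varpi}{\varpi}\wedge\frac{dt}{t},$$
which is at least $\mu-1\geq0$.

Suppose that $C$ is not exceptional. Then $\mu=1$. Over $\Gm$ this holds because $\Delta$ has no vertical component, and over $0,\infty$ it follows from Abhyankar's lemma. Moreover, the form $d\varpi/\varpi\wedge dt/t$ has a pole along $C$. Over $\Gm$ this is because $t$ is not constant on $C$. Over $0,\infty$ the form is a unit times $ds/s\wedge dt/t$, and $C$ dominates a boundary curve of $\bar T$. So the order of the section along $C$ is zero. Its divisor on $X'$ thus has the required shape.

Now let $X$ be obtained from $X'$ by contractions, so that $\omega=K_{X/S}+D$ is effective. Suppose that $\omega C<0$ for a curve $C$. Then $C^2<0$. If $C$ is horizontal, adjunction and the Hurwitz formula give $(K_{X/S}+C)C\geq0$. This implies $\omega C\geq0$, whether or not $C\subset D$. Hence $C$ is vertical, and it must be a $(-1)$-curve disjoint from $D$.

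We contract such curves until $\omega$ is nef. The pull-back of $\omega$ to $X'$ is then effective and at most the original divisor, so it has the required shape. The last assertion follows from (\ref{hodge}), as $X'\to\bar T$ has degree $be$. \BOX

\begin{lemma}\label{separate}
Suppose in addition that $R=\sum(e_i-1)R_i$, where the $R_i$ are distinct sections over $S$. Then there is a blow-up $\cX\to X$ with a morphism $q:\cX\to\bar W$ such that, on $\cX$:
\begin{enumerate}
\item the $R_i$ are pairwise disjoint and $-RB\leq3b\Delta^2/e$;
\item near each point of $R_i$ one has $t-t_i=\varpi^cz^{e_i}\cdot({\rm unit})$ for some $c\in\Z$. Here $\varpi$ is a local parameter on $S$, $z$ is a local equation of $R_i$, and $t_i=t|_{R_i}\in\C(S)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} Blow up points where some $R_i$ meets $D+B-R_i$, until no such point is left. A blow-up on $R_i$ lowers $R_i^2$ by one and $R_i(D+B-R_i)$ by at least one. On $X$, adjunction gives $-R_i^2=\omega R_i-DR_i$. The final value of $-R_i^2$ is therefore at most the following quantity, computed on $X$:
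$$-R_i^2+R_i(D+B-R_i)=\omega R_i+R_iB-R_i^2\leq2\,\omega R_i+R_iB.$$
We multiply by $e_i-1$ and sum. On $X$ the divisor $\omega-R$ is effective and vertical, and $\omega$ is nef. So $RB\leq\omega B\leq\omega R\leq\omega^2$, and the sum is at most $3\omega^2$. This gives (1).

At a point of $R_i$, the functions $\varpi,z$ are local coordinates. Every character of $T$ is now a power of $\varpi$ times a unit there. Hence the rational map to $\bar T$ is regular near $B$, and so is its lift to $\bar W$. We resolve the remaining indeterminacy by blow-ups away from $B$.

Finally, the only horizontal zero or pole of $\partial t/\partial z$ near $R_i$ is $R_i$ itself. Thus $\partial t/\partial z=\varpi^cz^{e_i-1}\cdot({\rm unit})$, and (2) follows by integration in $z$. \BOX

\section{The key proposition}

We recall some facts about a relatively minimal fibration $X_0\to S$ of genus $g\geq2$. For a fibre $\Gamma$, let $\epsilon(\Gamma)$ be its topological Euler number minus $2-2g$. This number is nonnegative \cite{BPV}. The divisor $K=K_{X_0/S}$ is nef by Arakelov's theorem; see \cite{Be}. Xiao's slope inequality \cite{Xi} states that $K^2\geq(4-4/g)\chi$, where $12\chi=K^2+\sum_\Gamma\epsilon(\Gamma)$. Equivalently,
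\begin{equation}\label{slope}
\sum_\Gamma\epsilon(\Gamma)\leq\frac{2g+1}{g-1}\,K^2 .
\end{equation}

\begin{lemma}\label{fibre}
If $A$ is a reduced divisor contained in a fibre $\Gamma$ of $X_0$, then $-A^2\leq2\,\epsilon(\Gamma)$.
\end{lemma}

\noindent{\bf Proof:} Put $N=\Gamma-\Gamma_{red}$, and let $\mu$ be the sum of the Milnor numbers of $\Gamma_{red}$. The Euler number of $\Gamma_{red}$ is $\mu-(K+\Gamma_{red})\Gamma_{red}$. Hence
$$\epsilon(\Gamma)=KN-N^2+\mu\geq-N^2+\mu.$$
The union of two curve germs with intersection number $j\geq1$ has Milnor number at least $2j-1\geq j$. So $A(\Gamma_{red}-A)\leq\mu$. By Zariski's lemma, $(A+N)^2\leq0$ and $N^2\leq0$. Since $A\Gamma=0$, we get
$$-A^2=A(\Gamma_{red}-A)+AN\leq\mu-\tfrac12A^2-\tfrac12N^2.$$
Thus $-A^2\leq2\mu-N^2\leq2\,\epsilon(\Gamma)$. \BOX\\

The fibre $\pi^*F$ on $\bar W$ is reduced, because $F\not\subset\Delta$. We now estimate how its parts meet.

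\begin{prop}\label{key}
Suppose that $\pi^*F=Z+Z'$ with $Z,Z'$ effective and nonzero. Put $\tau=-Z^2$. Let $\nu$ be the sum of the orders of $s-1$ on those branches of the closure of the reduced ramification curve of $W\to T$ that are centred on $Z\cap Z'$. Then
$$\tau\leq4\Delta^2/e,\qquad\nu\leq8\Delta^2/e.$$
\end{prop}

\noindent{\bf Proof:} Pulling back by $(s,t)\mapsto(s,t^m)$ multiplies each of $\tau,\nu,\Delta^2,w$ by $m$ and leaves $e$ unchanged. The genus $g$ of the general fibre tends to infinity with $m$, by the Hurwitz formula.

Each component $C$ of $\pi^*F$ has $C^2<0$, since the fibre is connected and reducible. After the pull-back there are at most $e$ components over $C$, and they are conjugate. Each therefore has self-intersection at most $mC^2/e$. So we may assume that $g$ is as large as we wish and that every component of $\pi^*F$ has self-intersection less than $-1$.

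Take an admissible cyclic cover $S\to\PP^1$ of degree $b$ branched only at $0$ and $\infty$. We call the $b$ fibres over $s=1$ {\em special}. Let $X'\to X$ be as in Lemma~\ref{nef}, and let $X\to X_0$ be the relatively minimal model.

Only exceptional components of a special fibre are contracted by $X'\to X_0$. Indeed, as long as this has been the case, the surface still maps to $\bar W$ near that fibre. The other components then have self-intersection at most their self-intersection on $\bar W$, so they are not $(-1)$-curves.

In each special fibre of $X_0$, the strict transform of $Z$ has self-intersection at most $-\tau$. The pull-back of $K_{X_0/S}$ to $X$ is nef and at most $\omega$, so $K_{X_0/S}^2\leq\omega^2$. Lemma~\ref{fibre}, inequality (\ref{slope}) and Lemma~\ref{nef} now give
$$b\tau\leq2\,\frac{2g+1}{g-1}\cdot\frac{b\Delta^2}{e}.$$
Dividing by $m$ and letting $m$ tend to infinity gives the first bound.

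For the second bound we work on $X$. Let $A$ be the reduced sum of those exceptional components of the special fibres that meet $B$. Consider a branch of $B$ lying over $Z\cap Z'$, on which $s-1$ has order $j$.

If $j\geq2$, the branch contributes $j-1\geq j/2$ to the ramification over $S$ of the normalization of $B$. By adjunction, the total ramification is at most $(K_{X/S}+B)B$. If $j=1$, the branch passes through a smooth point of the fibre. The preimage in this fibre of a point of $Z\cap Z'$ is connected and meets the strict transforms of both $Z$ and $Z'$. So the smooth point lies on an exceptional curve, and hence on $A$. It follows that
$$b\nu\leq2(K_{X/S}+B)B+AB.$$

Each component $C$ of $A$ satisfies $C^2\geq-2-K_XC\geq-2BC-\omega C$. Hence $A^2\geq-2AB-\omega A$. Since $\omega$ is nef and $DB\geq0$, we obtain
$$\Big(\omega+B+\frac A2\Big)^2\geq(\omega+B)B+\frac{AB}{2}\geq\frac{b\nu}{2}.$$
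Pull the divisor $\omega+B+A/2$ back to $X'$ and push it forward to $\bar T$. The term $A$ contributes nothing, and $B\leq\omega$, so the result is effective and at most $2b\Delta$. The components of $\Delta$ are nef. By (\ref{hodge}), the square above is therefore at most $4b\Delta^2/e$. \BOX

\section{Proof of the main theorem}

We prove, under the hypothesis of Theorem~\ref{main}, that every coset of $H$ is good. The case $r=0$ is trivial, so let $r\geq1$. Let $\Lambda\subset M$ be the lattice of characters that are trivial on $H$. As $\Lambda\cap P=\{0\}$, distinct monomials of an equation of $\Delta$ restrict to distinct characters of $H$. Hence no coset of $H$ lies in $\Delta$.\\

We begin by reducing to $r=1$. Choose a symmetric convex body $C\subset\Lambda_\R$ whose interior contains $116P\cap\Lambda_\R$ and such that $rC\cap\Lambda=\{0\}$. Normalize volumes by $\Lambda$ and its dual lattice. Minkowski's theorem gives $\vol C\leq(2/r)^r$. By Kuperberg's theorem \cite{Kup}, every symmetric convex body $C$ in dimension $r$ and its polar $C^\circ$ satisfy
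$$\vol C\cdot\vol C^\circ\geq(3/4)^{r-1}\,4^r/r!.$$
Since $r^r/r!\geq2^{r-1}$, we get $\vol C^\circ\geq2^r$. By Minkowski's theorem again, there is a surjective homomorphism $\lambda:\Lambda\to\Z$ with $|\lambda|<1$ on $116P\cap\Lambda_\R$.

Let $H'\supset H$ be the subtorus defined by $\ker\lambda$. By induction on $r$, the coset $\theta H'$ is good. The polytope $P'$ of the resulting cover is then contained in the image of $P$ in $(M/\ker\lambda)_\R$. By the choice of $\lambda$, a generator of $\Lambda/\ker\lambda$ does not lie in $116P'$. So the case $r=1$ applies to $\theta H\subset\theta H'$, and it shows that $\theta H$ is good.\\

Now let $H=\ker\chi$, where $\chi$ is primitive and $\chi\notin116P$. Write $T=\Gm\times H$. Pull-back by ${\rm id}\times[m]$ transforms $P$ by a linear automorphism fixing $\chi$, so it preserves the hypothesis. In view of Lemma~\ref{restrict}(1), it suffices to prove that $\pi^{-1}(\theta H)$ is irreducible. If $n=1$, then $P=\{0\}$ and $e=1$. For $n\geq2$ we deduce irreducibility from the following statement.

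\begin{quote}
$(*)$ If $T=\Gm^2$ and the preimage of a curve $s={\rm const}$ is reducible, then $(1,0)\in116P$.
\end{quote}

Choose a real linear form $\lambda$ on $M_\R$ with $\lambda(\chi)=1$ and $|\lambda|<1/116$ on $P$. Complete $\chi$ to a basis $\chi,u_1,\dots,u_{n-1}$ of $M$. For a large integer $N$, define $\alpha:M\to\Z$ by $\alpha(\chi)=0$ and $\alpha(u_j)=N^{j-1}$. Then $\alpha$ vanishes at no nonzero lattice point of $P$.

Put $c=\sum_j\lfloor N\{\lambda(u_j)\}\rfloor N^{-j}$, where the braces denote the fractional part. Modulo $\Z$, the number $c\alpha(u_j)$ is within $1/N$ of $\lambda(u_j)$. For $N$ large there is therefore a homomorphism $\beta:M\to\Z$ with
$$\beta(\chi)=1\qquad\mbox{and}\qquad|\beta+c\alpha|<1/116\ \mbox{ on }P.$$
The surjection $(\beta,\alpha):M\to\Z^2$ defines a subtorus $T'\simeq\Gm^2$ on which $\chi$ restricts to $s$. The image of $116P$ under this surjection does not contain $(1,0)$.

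No component of $\Delta$ is $T'$-invariant, because $\alpha$ vanishes at no nonzero lattice point of $P$. By Lemma~\ref{restrict}(2), some coset $\eta T'$ is good. By $(*)$, the preimage of the curve $\eta T'\cap\theta H$ is irreducible. This curve is not contained in $\Delta$, by the same property of $\alpha$. So the \'etale cover induced over $\theta H\setminus\Delta$ is connected, and $\pi^{-1}(\theta H)$ is irreducible.\\

It remains to prove $(*)$. After a translation, the curve is $s=1$. We replace $W$ by an intermediate cover of least degree in which the preimage of this curve is reducible. If $\Delta$ contains a curve $s={\rm const}$, then $(1,0)\in P$. Otherwise we are in the setting of sections 2 and 3.

Let $\ell$ be the length of the longest chord of $Q$ parallel to $(1,0)$. By (\ref{polygon}), $\Delta^2\leq2\ell w$. The next proposition then gives $\ell\geq1/116$, which proves $(*)$ and the theorem.

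\begin{prop}\label{final}
In the setting of sections 2 and 3, suppose that $\pi^*F$ is reducible, and that the preimage of $F$ in every intermediate cover of smaller degree is irreducible. Then
$$w\leq58\,\Delta^2.$$
\end{prop}

\noindent{\bf Proof:} Let $Z$ be a component of $\pi^*F$ of least degree $k$ over $F$, and put $Z'=\pi^*F-Z$. Define $\rho\geq0$ by $\rho^2=\Delta^2/e^2$. Proposition~\ref{key} says that
\begin{equation}\label{taunu}
\tau/e\leq4\rho^2,\qquad\nu/e\leq8\rho^2.
\end{equation}

Choose an admissible Galois cover $S\to\PP^1$, of degree $b$, over which $B$ is a union of sections. Take $q:\cX\to\bar W$ as in Lemma~\ref{separate}, and write $\omega$ also for the pull-back of $\omega$ to $\cX$.

Let $L$ be the compositum of $\C(S)$ and a Galois closure of $\C(W)/\C(T)$. Put $G={\rm Gal}(L/\C(T))$. This group acts transitively on the set $\Xi$ of the $e$ embeddings of $\C(W)$ in $L$ over $\C(T)$. We call these embeddings {\em sheets}. Choose a smooth projective surface $Y$ with function field $L$ such that each sheet $x$ induces a morphism $p_x:Y\to\cX$ over $S$. The map $h=\pi qp_x:Y\to\bar T$ does not depend on $x$, and we use the notation of (\ref{hodge}) for it. For divisors $A,A'$ on $\cX$ we have $\langle p_x^*A,p_x^*A'\rangle=AA'/(be)$.\\

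\noindent{\em Step 1: divisors supported on the fibre.} Write $h^*F=\sum m_\Theta\Theta$. The components $\Theta$ that dominate $F$ will be called {\em main}. Their valuations are permuted transitively by $G$. For a real function $\phi$ on the set of all components, put $[\phi]=\sum\phi(\Theta)m_\Theta\Theta$, and let $\av\phi$ be the mean of $\phi$ over the main components. Then $\overline{[\phi]}=(\av\phi)F$, and
\begin{equation}\label{energy}
\|[\phi]\|^2=\frac1{|G|}\sum_{\{\Theta,\Theta'\}}m_\Theta m_{\Theta'}(\Theta\Theta')\big(\phi(\Theta)-\phi(\Theta')\big)^2,
\end{equation}
where the sum runs over unordered pairs of distinct components.

Define $\phi_x$ by $[\phi_x]=p_x^*q^*Z$. The pull-backs of $Z$ and $Z'$ are effective, so $0\leq\phi_x\leq1$. On a main component $\Theta$ the values are $0$ and $1$. The set
$$I_\Theta=\{x\in\Xi\ |\ \phi_x(\Theta)=1\}$$
is the orbit corresponding to $Z$ of the decomposition group of $\Theta$. It has $k$ elements, and no orbit of that group is smaller.

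The divisor $\sum_x[\phi_x]-k\,h^*F$ is supported on curves contracted by $h$ and is orthogonal to all of them. So it is zero. Using (\ref{taunu}), we have
\begin{equation}\label{phi}
\sum_x\phi_x=k,\qquad\av\phi_x=k/e,\qquad\|[\phi_x]\|^2=\tau/e\leq4\rho^2.
\end{equation}

\noindent{\em Step 2: divisors where two sheets meet.} Let $x\neq y$, and suppose that a point $\zeta\in Y$ satisfies $p_x(\zeta)=p_y(\zeta)\in R_i$. The functions $t,t_i,\varpi$ have the same pull-backs under $p_x$ and $p_y$. By Lemma~\ref{separate}(2), $p_x^*R_i=p_y^*R_i$ near $\zeta$. Since $R_i$ is a section, the set of such points $\zeta$, for all $i$, is open and closed in $p_x^{-1}(B)$. Let $E_{xy}$ be the part of the divisor $p_x^*B$ supported on this set. Then
$$E_{xy}^2=E_{xy}\cdot p_x^*B.$$

By Stein factorization, every connected component of $p_x^{-1}(R_i)$ contains a curve dominating $R_i$. At a general point $\zeta$ of such a curve, exactly $e_i$ sheets $y$, including $x$, satisfy $p_y(\zeta)=p_x(\zeta)$. Consequently
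\begin{equation}\label{sumE}
\sum_{y\neq x}E_{xy}=p_x^*R,\qquad\sum_{y\neq x}\bar E_{xy}=\Delta/e.
\end{equation}
The $\bar E_{xy}$ are effective and supported on $\Delta$, so they are nef. Hence $\sum_{y\neq x}\bar E_{xy}^2\leq\rho^2$, and Lemma~\ref{separate}(1) gives
\begin{equation}\label{normE}
\sum_{y\neq x}\|E_{xy}\|^2\leq\rho^2-\frac{RB}{be}\leq4\rho^2.
\end{equation}
We put $w_{xy}=F\bar E_{xy}$, so that $\sum_{y\neq x}w_{xy}=w/e$.

A point $p\in B$ over $s=1$ lies on a single fibre component of $\cX$. Near $p$ we therefore have $q^*Z=c_p\,{\rm div}(s-1)$ for a constant $c_p$. Thus $\phi_x=c_p$ on every component of $h^*F$ that meets $p_x^{-1}(p)$. In particular,
\begin{equation}\label{agree}
\phi_x=\phi_y\ \mbox{ on every component of }h^*F\mbox{ that meets }E_{xy}.
\end{equation}

If $p\in R_i$, then at a point of $p_x^{-1}(p)$ there are $e_i$ sheets taking the value $p$. So $e_ic_p\leq k$ by (\ref{phi}). Also, $c_p$ is $0$ or $1$ unless $q(p)\in Z\cap Z'$. The orders of $s-1$ on $B$ at the points over $Z\cap Z'$ add up to $b\nu$. The projection formula now gives
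\begin{equation}\label{defect}
\begin{split}
\langle p_x^*R,[\phi_x-\phi_x^2]\rangle
&=\frac1{be}\sum_i\sum_{p\in R_i,\ s(p)=1}(e_i-1)\,c_p(1-c_p)\,{\rm ord}_p\big((s-1)|_{R_i}\big)\\
&\leq k\nu/e\leq8k\rho^2.
\end{split}
\end{equation}

\noindent{\em Step 3: a distance between sheets.} Put
$$\delta(x,y)=\frac e2\,\av|\phi_x-\phi_y|=k-e\,\av(\phi_x\phi_y).$$
This is a $G$-invariant pseudometric on $\Xi$ with values in $[0,k]$. By (\ref{phi}),
\begin{equation}\label{mass}
\sum_{y\in\Xi}\big(k-\delta(x,y)\big)=k^2.
\end{equation}
Let $v(u)$ be the number of sheets in a closed ball of radius $u$. It does not depend on the centre. We claim that
\begin{equation}\label{growth}
v(u)\leq\max(1,12u)\qquad\mbox{for }0<u\leq k/2.
\end{equation}
For $k/8\leq u\leq k/2$, equation (\ref{mass}) gives $v(u)\leq k^2/(k-u)\leq12u$. So suppose that $u<k/8$ and $v(u)\geq2$.

Join two sheets when their distance is at most $u$. The connected components of this graph form a system of blocks for $G$, of some size $\kappa\geq2$. The orbit $I_\Theta$ has the same number $j$ of elements in each block that it meets.

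If $j=\kappa$, then the intermediate cover defined by the blocks is reducible over $F$, contrary to the hypothesis. So the complement of $I_\Theta$ in the blocks that it meets is a nonempty union of orbits of the decomposition group. The minimality of $k$ gives $j\leq\kappa/2$. Hence the mean of $\delta(x,y)$, for $y$ in the block of $x$, is $k(1-j/\kappa)\geq k/2$.

There is thus a path in the graph from $x$ to a sheet at distance at least $k/2$. For each integer $i$ with $0\leq3iu\leq k/2$, choose a sheet $y_i$ on this path with
$$3iu\leq\delta(x,y_i)<(3i+1)u.$$
The closed balls of radius $u$ about the $y_i$ are disjoint, and there are more than $k/(6u)$ of them. On the $i$th ball, $k-\delta(x,\cdot)\geq k-(3i+2)u$. The mean of this lower bound over $i$ is at least $k-k/4-2u\geq k/2$. So (\ref{mass}) gives
$$k^2\geq v(u)\cdot\frac{k}{6u}\cdot\frac k2,$$
which proves (\ref{growth}).

In particular, distinct sheets are at positive distance. List the sheets by increasing distance from $x$, beginning with $x$. If $j\geq2$ and the $j$th sheet is at distance at most $k/2$, then that distance is at least $j/12$. For a distance $\delta>k/2$ we have $(1/\delta-1/k)^2\leq2(k-\delta)/k^3$. Using (\ref{mass}) once more, we conclude that
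\begin{equation}\label{weights}
\sum_{y\neq x}\Big(\frac1{\delta(x,y)}-\frac1k\Big)^2\leq144\sum_{j\geq2}\frac1{j^2}+\frac2k\leq100.
\end{equation}

\noindent{\em Step 4: the comparison.} By (\ref{agree}), the divisors $E_{xy}$ and $[\,|\phi_x-\phi_y|\,]$ have disjoint supports. The second has seminorm at most $4\rho$, by (\ref{energy}) and (\ref{phi}). So (\ref{hodge}) gives
$$\frac{2\,\delta(x,y)}{e}\,w_{xy}\leq4\rho\,\|E_{xy}\|.$$
Multiply by $\frac e2(1/\delta(x,y)-1/k)$ and sum over $y$. By the Cauchy--Schwarz inequality, (\ref{normE}) and (\ref{weights}), we get for every $x$
\begin{equation}\label{first}
\sum_{y\neq x}\Big(1-\frac{\delta(x,y)}k\Big)w_{xy}\leq40\,e\rho^2.
\end{equation}

It remains to bound the complementary sum. The vectors $(\phi_x(\Theta))_{x\in\Xi}$ have Euclidean length at most $\sqrt k$. Any two of them, say $\xi$ and $\xi'$, therefore satisfy
$$|\xi\otimes\xi-\xi'\otimes\xi'|\leq2\sqrt k\,|\xi-\xi'|.$$
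By (\ref{energy}) and (\ref{phi}), it follows that $\sum_{x,y}\|[\phi_x\phi_y]\|^2\leq16ke\rho^2$. Fix a sheet $x$ with $\sum_y\|[\phi_x\phi_y]\|^2\leq16k\rho^2$. From (\ref{sumE}), (\ref{agree}), (\ref{hodge}) and (\ref{normE}) we obtain
$$\langle p_x^*R,[\phi_x^2]\rangle=\sum_{y\neq x}\langle E_{xy},[\phi_x\phi_y]\rangle\leq\frac1e\sum_{y\neq x}\big(k-\delta(x,y)\big)w_{xy}+8\sqrt k\,\rho^2.$$

On the other hand, $\omega-R$ is exceptional on $\cX$, so it is orthogonal to $q^*Z$. Moreover $\overline{p_x^*\omega}=\Delta/e$ and $\omega^2\geq0$, so $\|p_x^*\omega\|\leq\rho$. By (\ref{hodge}) and (\ref{defect}),
$$\langle p_x^*R,[\phi_x^2]\rangle=\langle p_x^*\omega,[\phi_x]\rangle-\langle p_x^*R,[\phi_x-\phi_x^2]\rangle\geq\frac{kw}{e^2}-2\rho^2-8k\rho^2.$$
We compare these two estimates, using $\sum_{y\neq x}w_{xy}=w/e$ and $k\geq1$. This gives
\begin{equation}\label{second}
\sum_{y\neq x}\frac{\delta(x,y)}k\,w_{xy}\leq18\,e\rho^2.
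\end{equation}
Adding (\ref{first}) and (\ref{second}) yields $w/e\leq58\,e\rho^2=58\,\Delta^2/e$. \BOX\\

\noindent{\bf Proof of Corollary~\ref{cor}:} Let $W$ be the normalization of $T$ in the field defined by $f$. It satisfies (PB) by hypothesis. At any prime divisor of $T$, we can make $f$ monic by dividing out its content, applying a constant M\"obius transformation in $y$, and multiplying by a unit. This shows that $\Delta$ is at most the divisor of the discriminant of $f$ with respect to $y$. That discriminant has degree at most $(2e-2)d$ in each variable, so $P\subset[-2de,2de]^n$.

Theorem~\ref{main} therefore applies to the image $H$ of $t\mapsto(t^{a_1},\dots,t^{a_n})$. By the hypothesis on $a$, neither the leading coefficient nor the discriminant of $f$ vanishes identically on $\theta H$. So the specialized polynomial defines the generic fibre of the pull-back of $\pi^{-1}(\theta H)$ by the isogeny $\Gm\to H$. This pull-back is irreducible by the theorem. \BOX

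\end{document}
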